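\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\heta}{\hat{\eta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\title{Higher Spectral Flow at Almost Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dai--Zhang formula computes the Chern character of the higher spectral flow when the family index vanishes. We remove this hypothesis and put no condition on the eigenvalue crossings in its place. For every $C^r$ curve of families with $r\ge\max(2k,1)$, the degree $2k$ part of the formula holds as an identity of currents at every spectral level outside a null set of Hausdorff dimension at most $2k/r$. Both the threshold $2k$ and the dimension $2k/r$ are optimal. We also show that the unperturbed Bismut--Cheeger form cannot serve for this purpose: for a smooth family, its degree four part can be non-integrable on a whole interval of levels.
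\end{abstract}

\section*{Introduction}

Let $X\to B$ be a fibration of closed manifolds with odd dimensional fibre $Z$, and let $D_u$, $0\le u\le1$, be a curve of $B$-families of Dirac type operators. Given spectral sections $Q_0,Q_1$ at the two ends, Dai and Zhang \cite{DZ} define the higher spectral flow in $K(B)$. Their main theorem is the identity
\begin{equation}\label{dz}
\ch\big({\rm sf}\{(D_0,Q_0),(D_1,Q_1)\}\big)=\heta(D_1,Q_1)-\heta(D_0,Q_0)-\frac1{\sqrt\pi}\int_0^1a_0(u)\,du
\end{equation}
in $H^*(B)$, where $a_0$ is local. Spectral sections exist only when the index in $K^1(B)$ vanishes \cite{MP}, and this is the Basic Assumption of \cite{DZ}.

For a single curve of operators no assumption is needed. One cuts the spectrum at a level $\lambda$ and counts the eigenvalues that cross it. We show that the same can be done for every curve of families, at almost every level.

Regard the curve as one family $D$ over $Y=B\times\R$, and take it to be constant near $u=0$, near $u=1$, and outside $[0,1]$. We allow arbitrary self-adjoint elliptic pseudodifferential operators of order one. Let $P_\lambda$ be the projection onto the eigenspaces with eigenvalue greater than $\lambda$. It jumps along the {\em crossing locus}
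\[
\Sigma_\lambda=\{y\in Y:\lambda\in\spec D_y\},
\]
which can be very irregular. If $\mu$ lies in a spectral gap over an open set $U$, there is a relative Chern character form $\ch(P_\lambda,P_\mu)$ on $U\setminus\Sigma_\lambda$. When these forms are integrable, their differentials
\[
\cF_\lambda|_U=d\ch(P_\lambda,P_\mu)
\]
fit together to a closed current supported on $\Sigma_\lambda$. The {\em higher spectral flow current} $\SF_\lambda$ is the integral of $\cF_\lambda$ in the variable $u$. It is built from the spectral projections and a connection, with no regularization. In degree zero it is the usual spectral flow, and in the presence of spectral sections it recovers the left side of (\ref{dz}); see Proposition \ref{props}.

On the analytic side we use the zeta-regularized Chern character form $\eta(D,P_\lambda)$ of the splitting defined by $P_\lambda$. Off $\Sigma_\lambda$ its differential is an explicit Wodzicki residue $\alpha$, which is defined on all of $Y$ and does not depend on $\lambda$. Write $du\wedge\iota_\lambda$ and $du\wedge a(u)$ for the parts of $\eta(D,P_\lambda)$ and $\alpha$ that contain $du$.

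\begin{theo}\label{main}
Let $k\ge0$, let $\max(2k,1)\le r\le\infty$, and let $D_u$ be any $C^r$ curve of $B$-families. There is a set $\mathcal E\subset\R$, of Lebesgue measure zero and Hausdorff dimension at most $2k/r$, with the following property. For $\lambda\notin\mathcal E$ the set $\Sigma_\lambda$ has measure zero, the forms $\ch(P_\lambda,P_\mu)$ and $\eta(D,P_\lambda)$ are locally integrable in degrees $\le2k$, and in these degrees
\begin{equation}\label{formula}
\SF_\lambda=\eta(D_1,P_\lambda)-\eta(D_0,P_\lambda)-\int_0^1a(u)\,du-d\int_0^1\iota_\lambda\,du
\end{equation}
as currents on $B$.
\end{theo}

Thus for a smooth curve the identity holds in all degrees, outside a set of levels of dimension zero. The same is true with the $\heta$-forms and the local term of (\ref{dz}). Here we treat $P_\lambda$ as a discontinuous spectral section, with the Melrose--Piazza operator (\ref{MPop}).

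\begin{theo}\label{hat}
Let $D_u$ be any smooth curve of $B$-families of Dirac type operators, with a curve of superconnections as in \cite{DZ}. For $\lambda$ outside a set of Hausdorff dimension zero, $\heta(D,P_\lambda)$ is locally integrable on $Y$, and
\[
\widehat{\SF}_\lambda=\heta(D_1,P_\lambda)-\heta(D_0,P_\lambda)-\frac1{\sqrt\pi}\int_0^1a_0(u)\,du
\]
modulo exact currents. Here $\widehat{\SF}_\lambda$ is the integral in $u$ of a closed current $\hat\cF_\lambda$ supported on $\Sigma_\lambda$. Locally, $\hat\cF_\lambda-\cF_\lambda$ is the differential of a current supported on $\Sigma_\lambda$.
\end{theo}

One would like to have these formulas at every level. That is false, and Theorem \ref{main} is optimal. Call $\lambda$ {\em bad in degree $2k$} if the degree $2k$ part of $\eta(D,P_\lambda)$ cannot be made integrable by adding the differential of a $C^1$ form on the complement of $\Sigma_\lambda$.

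\begin{theo}\label{sharp}
Let $k\ge1$. There is a $C^r$ family of twisted Dirac operators on the circle, parametrized by the torus $T^{2k+1}$, whose set of bad levels in degree $2k$

{\rm i)} contains an interval, if $1\le r<2k$;

{\rm ii)} has Hausdorff dimension $2k/r$, if $2k\le r<\infty$;

{\rm iii)} is uncountable, if $r=\infty$.
\end{theo}

One might also hope to drop the Melrose--Piazza operator from Theorem \ref{hat} and use the Bismut--Cheeger form \cite{BC} of $D-\lambda$. That is false as well.

\begin{theo}\label{BCfails}
There is a smooth family $D$ of twisted Dirac operators on the circle, parametrized by $T^5$, such that the degree four part of the Bismut--Cheeger form of $D-\lambda$ is non-integrable for every $\lambda$ in an interval.
\end{theo}

The $K$-theoretic side of \cite{DZ} was extended to $C^*$-algebra coefficients by Wu, Leichtnam--Piazza \cite{LP} and Wahl \cite{Wa}. Liu \cite{L1,L2} proved equivariant versions of (\ref{dz}), still for vanishing index. Melrose and Rochon \cite{MR} treat non-vanishing index by passing to a bundle of invertible perturbations. The closest result to ours is that of Wittmann \cite{Wi}, who obtains an integrable $\heta$-form and its transgression formula when one simple eigenvalue crosses zero transversally. Cibotaru \cite{C1,C2} localizes the odd Chern character under transversality hypotheses, in the spirit of Harvey--Lawson \cite{HL}.

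The algebra of relative and regularized Chern forms in Section 1 is essentially known; see Scott \cite{S}, Cardona--Ducourtioux--Magnot--Paycha \cite{CDMP} and Mickelsson--Paycha \cite{MiP}. The main new ingredient is a Sard theorem for spectral projections, Theorem \ref{sard}. Its proof borrows Yomdin's method \cite{Y} of approximation by polynomials on small cubes, and needs a further packing argument at the critical regularity $r=2k$. The examples for Theorem \ref{sharp} adapt Whitney's construction \cite{Wh}.

Section 1 introduces the forms and reduces their estimation to matrices. Section 2 proves the Sard theorem. Section 3 proves Theorems \ref{main} and \ref{hat}, and Section 4 constructs the examples.

\section{Chern forms of spectral projections}

In a) we define the relative Chern form, and in b) the $\eta$-form and the local term. In c) we bound these forms by minors of the Jacobian of a matrix projection.

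\sub{a). Relative Chern forms}

Consider a smooth fibration with closed fibres over a manifold $Y$. Fix a Hermitian bundle on the total space, fibre densities, a horizontal distribution and a connection, all smooth. They define a connection $\nabla$ on the bundle of fibrewise sections. Its curvature $\Omega$ takes values in first order vertical differential operators, and $[\nabla,\cdot\,]$ does not raise the order of vertical pseudodifferential operators.

A family is of class $C^r$ if it is locally a $C^r$ map into the Fr\'echet space of classical pseudodifferential operators. For non-integral $r$ this refers to the H\"older class. Let $D$ be a $C^r$ family of self-adjoint elliptic operators of order one, with $r\ge1$. Then $P_\mu$ is a $C^r$ family of order zero on $Y\setminus\Sigma_\mu$, and these open sets cover $Y$.

A $C^r$ family $P$ of orthogonal projections on an open subset of $Y$ is {\em admissible} if it differs locally from some $P_\mu$ by a smoothing family. Spectral sections are admissible. Put $S=2P-1$ and
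\[
\nabla^P=P\nabla P+(1-P)\nabla(1-P)=\nabla+\theta_P,\qquad\theta_P=\tfrac12S[\nabla,S].
\]
The curvature of $\nabla^P$ is
\begin{equation}\label{curv}
R_P=\tfrac12(\Omega+S\Omega S)+\tfrac14[\nabla,S]^2 .
\end{equation}
For admissible $P,P'$ set
\[
c(P)=\tfrac12S\exp(-R_P/2\pi i),\qquad\ch(P,P')=\Tr\big[c(P)-c(P')\big].
\]
The operator under the trace is smoothing. Clearly
\begin{equation}\label{add}
\ch(P,P')+\ch(P',P'')=\ch(P,P'').
\end{equation}
All Chern characters and $\heta$-forms below carry the usual powers of $2\pi i$. A superscript $[j]$ denotes the component of degree $j$. Whenever we differentiate a component of positive degree we have $r\ge2$, so the Bianchi identity $[\nabla^P,c(P)]=0$ holds in the classical sense.

\begin{lem}\label{closed}
The form $\ch(P,P')$ is closed. For smooth spectral sections over a compact base it represents $\ch[P-P']$.
\end{lem}

\Pf Write $c,\theta$ and $c',\theta'$ for the objects attached to $P$ and $P'$. By the Bianchi identity,
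\[
d\ch(P,P')=-\Tr\big([\theta-\theta',c]+[\theta',c-c']\big).
\]
This vanishes, because each commutator has a smoothing factor.

The same computation on $Y\times[0,1]$ shows that the class does not change when a smoothing one-form is added to $\nabla$. By (\ref{add}) and the existence of a majorizing spectral section \cite[Proposition 1.3]{DZ}, we may assume that $\Pi=P-P'$ is a projection of finite rank. Replace $\nabla$ by $\Pi\nabla\Pi+(1-\Pi)\nabla(1-\Pi)$. Then $\nabla^P=\nabla^{P'}$, and $\ch(P,P')$ is the Chern character form of the range of $\Pi$. \qed

\sub{b). The $\eta$-form and the local term}

Choose a nonnegative $\beta_0\in C_c^\infty(\R)$ with $\beta_0(0)>0$, and put $W=(D^2+\beta_0(D))^{1/2}$. We use the following standard fact \cite{KV}. If $G(s)$ is a holomorphic family of classical operators of order $m-s$, then $\Tr G(s)$ continues meromorphically to $\C$. It has at most a simple pole at $0$, with residue the Wodzicki residue $\res G(0)$, which depends only on the symbol.

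\begin{defi}
The $\eta$-form of an admissible projection $P$ is the constant term
\[
\eta(D,P)=\mathop{\rm f.p.}_{s=0}\Tr\big[c(P)W^{-s}\big].
\]
\end{defi}

It does not depend on $\beta_0$. If $D$ is invertible, then $\eta(D,P_0)^{[0]}$ is half the $\eta$-invariant of $D$.

\begin{lem}\label{eta}
For admissible $P,P'$,
\begin{equation}\label{diff}
\eta(D,P)-\eta(D,P')=\ch(P,P').
\end{equation}
Moreover $d\eta(D,P)=\alpha$, where
\begin{equation}\label{alpha}
\alpha=-\res\big(c(P)[\nabla^P,\log W]\big)
\end{equation}
is independent of $P$ and is defined on all of $Y$.
\end{lem}

\Pf The first identity holds because $c(P)-c(P')$ is smoothing. For ${\rm Re}\,s\gg0$ the Bianchi identity gives
\[
d\Tr\big[c(P)W^{-s}\big]=\Tr\big[c(P)[\nabla^P,W^{-s}]\big]=-s\Tr\big[c(P)G(s)\big].
\]
Here $G(s)=-s^{-1}[\nabla^P,W^{-s}]$ is a holomorphic family of order $-s$, with $G(0)=[\nabla^P,\log W]$. Taking constant terms gives (\ref{alpha}). All admissible projections have the same complete symbol, and one exists near every point. \qed

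\sub{c). Reduction to matrices}

Fix $R>0$ and a point of $Y$. Choose a closed coordinate cube $U$ around the point, and numbers $\mu_-<-R<R<\mu$ that are not in $\spec D_y$ for any $y\in U$. After shrinking $U$, the range of $P_{\mu_-}-P_\mu$ has a $C^r$ orthonormal frame. We write it as an isometry $\sigma(y)$ from $\C^N$ into the smooth sections on the fibre. Then $M=\sigma^*D\sigma$ is a $C^r$ Hermitian matrix function, and for $|\lambda|\le R$,
\begin{equation}\label{window}
P_\lambda=P_\mu+\sigma p_\lambda\sigma^*,\qquad p_\lambda=1_{(\lambda,\infty)}(M).
\end{equation}

For a matrix function $p$ on $U$, let $|\Lambda^jdp|$ be the sum of the absolute values of the $j\times j$ minors of the Jacobian of its entries. We set $|\Lambda^0dp|=1$.

\begin{lem}\label{reduce}
On $U\setminus\Sigma_\lambda$, uniformly for $|\lambda|\le R$,
\[
\big|\ch(P_\lambda,P_\mu)^{[2k]}\big|+\big|\eta(D,P_\lambda)^{[2k]}\big|\le C\sum_{j=0}^{2k}|\Lambda^jdp_\lambda| .
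\]
\end{lem}

\Pf Insert (\ref{window}) into (\ref{curv}). The form $\ch(P_\lambda,P_\mu)^{[2k]}$ becomes a polynomial of degree at most $2k$, in the exterior algebra, in the differentials of the entries of $p_\lambda$. Every term contains $\sigma$ or its first derivative. Hence the coefficients are traces of smoothing operators that depend continuously on $(y,p_\lambda)$, and so they are bounded. For $\eta(D,P_\lambda)$, use (\ref{diff}) and the continuity of $\eta(D,P_\mu)$ on $U$. \qed

\section{A Sard theorem for spectral projections}

This section concerns matrices only. We state the theorem in a) and prove an estimate on one cube in b). The dimension bound follows in c), and the critical regularity is treated in d).

\sub{a). Statement}

\begin{theo}\label{sard}
Let $M$ be a $C^r$ Hermitian $N\times N$ matrix function on $[0,1]^d$, and let $1\le j\le r$. Put
\[
J(\lambda)=\int_{\{y:\,\lambda\notin\spec M(y)\}}|\Lambda^jdp_\lambda|\,dy .
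\]
Then $\int_\R J(\lambda)\,d\lambda<\infty$, and $\{J=\infty\}$ has Hausdorff dimension at most $j/r$.
\end{theo}

We may assume $N\ge2$, $j\le d$ and $r<\infty$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues. Fix $1\le a<N$, and write $g=\lambda_{a+1}-\lambda_a$. Where $g>0$, let $p$ be the spectral projection for $\lambda_{a+1},\dots,\lambda_N$. Then $p_\lambda=p$ where $\lambda_a<\lambda<\lambda_{a+1}$, while $p_\lambda$ is locally constant where $\lambda<\lambda_1$ or $\lambda>\lambda_N$. It therefore suffices to treat the contribution of each $a$ to $J$. We will prove
\begin{align}
\int_{\{g>\delta\}}|\Lambda^jdp|\,dy&\le C\delta^{-j/r}\qquad(0<\delta\le1),\label{scale}\\
\int_{\{g>0\}}g\,|\Lambda^jdp|\,dy&\le C.\label{endpoint}
\end{align}
By Fubini's theorem, (\ref{endpoint}) is the first assertion of Theorem \ref{sard}.

Each minor involves only $j$ of the coordinates, and the constants will depend on $M$ only through its $C^r$ norm. By slicing we may therefore prove (\ref{scale}) and (\ref{endpoint}) with $d=j$.

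\sub{b). The estimate on one cube}

\begin{lem}\label{cube}
Let $Q\subset\R^j$ be a cube of side $\ell$, and let $T$ be a Hermitian matrix polynomial of degree at most $r$. Suppose that on $Q$
\begin{equation}\label{approx}
\|M-T\|\le\delta/16,\qquad\ell\,\|d(M-T)\|\le\delta .
\end{equation}
Then $\int_{Q\cap\{g>\delta\}}|\Lambda^jdp|\,dy\le C(N,j,r)$.
\end{lem}

\Pf The integral is scale invariant, so we take $\ell=1$. Write $M=T+\delta E$, so that $\|E\|\le1/16$ and $\|dE\|\le1$. The domain of integration lies in
\[
O=\{y\in Q:\ g(T(y))>\delta/2\}.
\]

For $y\in O$, let $\Gamma_y$ be the boundary of the union of the discs of radius $\delta/4$ around the top $N-a$ eigenvalues of $T(y)$. For a complex matrix $V$ with $\|V\|<1/8$, put
\[
q(y,V)=\frac1{2\pi i}\int_{\Gamma_y}\big(z-T(y)-\delta V\big)^{-1}dz .
\]
The resolvent has norm at most $8/\delta$ on $\Gamma_y$, so $\|q\|\le2N$. The function $q$ is smooth in $y$ and holomorphic in $V$, and $p(y)=q(y,E(y))$. By Cauchy's estimate, $\partial_Vq(y,E(y))\,dE$ is bounded. Expanding the minors gives
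\[
|\Lambda^jdp|(y)\le C\sum_{i=0}^j|\Lambda^id_yq|(y,E(y)).
\]
Each minor of $d_yq$ is holomorphic in $V$. The mean value inequality therefore removes the dependence on $E(y)$:
\begin{equation}\label{mean}
|\Lambda^jdp|(y)\le C\sum_{i=0}^j\int_{\|V\|<1/8}|\Lambda^id_yq|(y,V)\,dV .
\end{equation}

Now fix $V$, and split the entries of $q$ into real and imaginary parts. Up to sign, a real minor of size $i$ is the Jacobian of a map $\Phi:O\to\R^j$. The components of $\Phi$ are $i$ real coordinates of $q(\cdot,V)$ and $j-i$ coordinates of $y$. Its image lies in a fixed bounded set.

The projection $q$ is characterized by commuting with $T(y)+\delta V$ and by the position of the spectrum on its range and kernel. By the Tarski--Seidenberg theorem, the maps $\Phi$ thus form a semialgebraic family, whose parameters are $\delta$, $V$ and the coefficients of $T$. The fibres in such a family have a uniformly bounded number of connected components \cite[Chapter 9]{BCR}. In particular, the number of nondegenerate preimages of a point is at most $C(N,j,r)$. The area formula gives $\int_O|\det d\Phi|\le C(N,j,r)$. Integrating (\ref{mean}) over $O$ finishes the proof. \qed

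\sub{c). The dimension of the exceptional set}

Divide $[0,1]^j$ into equal cubes of side $\ell$. On each of them, the Taylor polynomial of $M$ of degree $\lceil r\rceil-1$ satisfies (\ref{approx}) as soon as $\ell\le c\,\delta^{1/r}$. About $\delta^{-j/r}$ cubes are needed, so Lemma \ref{cube} gives (\ref{scale}).

Return to general $d$. For $\delta=2^{-n}$, let $\nu_\delta$ be the image under $\lambda_a$ of the measure $|\Lambda^jdp|\,dy$ on $\{\delta<g\le2\delta\}$. Its mass is at most $C\delta^{-j/r}$. The contribution of $a$ to $J(\lambda)$ is at most
\begin{equation}\label{sum}
C+\sum_\delta\nu_\delta([\lambda-2\delta,\lambda]).
\end{equation}
Fix $\epsilon>0$. Call a dyadic interval $I$ of length $\delta$ {\em heavy} if $\nu_\delta(5I)>\delta^\epsilon$, where $5I$ is the concentric dilate. There are at most $C\delta^{-j/r-\epsilon}$ heavy intervals of length $\delta$. The points that lie in infinitely many heavy intervals therefore form a set of dimension at most $j/r+\epsilon$. At every other point (\ref{sum}) converges. Letting $\epsilon\to0$ proves the second assertion of Theorem \ref{sard}.

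\sub{d). The critical regularity}

For $r>j$, (\ref{endpoint}) follows by summing (\ref{scale}) over dyadic $\delta$. For $r=j$ that sum diverges. We must show that most cubes do not contribute.

Let $d_1\ge\dots\ge d_m$, with $m=N(N-1)/2$, be the differences $\lambda_{b'}-\lambda_b$, $b<b'$, in decreasing order. For Hermitian matrices,
\begin{equation}\label{weyl}
|d_i(M)-d_i(T)|\le2\|M-T\|.
\end{equation}
The $i$-th elementary symmetric function $e_i$ of $d_1^2,\dots,d_m^2$ is a polynomial in the matrix entries, and
\begin{equation}\label{sym}
(d_1\cdots d_i)^2\le e_i\le2^m(d_1\cdots d_i)^2 .
\end{equation}
Define constants recursively, for $0\le n<m$, by
\[
c_n=2^{-(m+1)/2}\prod_{i=1}^n(3K_i)^{-1},\qquad K_{n+1}=4/c_n ,
\]
and put $c=c_{m-1}\le1/2$.

For a dyadic cube $Q\subset[0,1]^j$ of side $\ell$, let $T_Q$ be a Taylor polynomial of $M$ of degree $j-1$ at a point of $Q$, and let $\delta_Q=L\ell^j$. Choose $L$, in terms of $\|M\|_{C^j}$, so large that on every $Q$
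\begin{equation}\label{taylor}
\|M-T_Q\|\le c\,\delta_Q/8,\qquad\ell\,\|d(M-T_Q)\|\le\delta_Q .
\end{equation}
Call $Q$ {\em marked} if $\delta_Q<d_i(M(y))\le2^j\delta_Q$ for some $i$ and some $y\in Q$.

\begin{lem}\label{pack}
The sum of the volumes of all marked cubes is at most $C(N,j)$.
\end{lem}

\Pf Let $n(Q)$ be the largest $n\ge0$ such that, for all $i\le n$,
\[
\inf_Qd_i(M)>2^j\delta_Q,\qquad\sup_Qd_i(M)\le K_i\inf_Qd_i(M).
\]
If $Q'\subset Q$, then $n(Q')\ge n(Q)$. We claim that there is $\kappa=2^{-w}$, depending only on $N$ and $j$, with the following property: every marked cube $Q$ of side $\ell$ contains a dyadic cube $Q^*$ of side $\kappa\ell$ with $n(Q^*)>n(Q)$.

Write $n=n(Q)$, $\delta=\delta_Q$ and $T=T_Q$. An index that marks $Q$ must exceed $n$. Hence $n<m$ and $\sup_Qd_{n+1}(M)>\delta$. By (\ref{weyl}) and (\ref{taylor}),
\[
s:=\max_Qd_{n+1}(T)\ge\delta/2,\qquad\sup_Qd_i(T)\le3K_i\inf_Qd_i(T)\quad(i\le n).
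\]
The function $e_{n+1}(T)$ is a nonnegative polynomial of bounded degree in $y$. So, if $\kappa$ is small enough, it is at least half its maximum on some dyadic subcube $Q^*$ of side $\kappa\ell$. Compare a point of $Q^*$ with a point where $d_{n+1}(T)=s$, using (\ref{sym}). This gives $d_{n+1}(T)\ge c_ns$ on $Q^*$.

Since $|d_{n+1}(M)-d_{n+1}(T)|\le c\delta/4\le c_ns/2$, we obtain
\[
c_ns/2\le d_{n+1}(M)\le2s\qquad\mbox{on }Q^* .
\]
The ratio of these two bounds is $K_{n+1}$. The lower one is at least $c\delta/4$, and this exceeds $2^j\delta_{Q^*}$ once $(2\kappa)^j<c/4$. The claim follows.

Suppose now that a point, not on the boundary of any dyadic cube, lies in $Q_1^*,\dots,Q_t^*$, where $Q_1\supsetneq\dots\supsetneq Q_t$ are marked. Then $Q_{b+w}\subset Q_b^*$, so $n(Q_{b+w})>n(Q_b)$. Hence $t\le mw$. The cubes $Q^*$ thus overlap at most $mw$ times, and $\sum|Q|\le mw\kappa^{-j}$. \qed

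We can now prove (\ref{endpoint}). Where $g>2^jL$ the integrand is bounded, because $\|dp\|\le C\|dM\|/g$. Every other point with $g>0$ lies in a dyadic cube $Q$ with $\delta_Q<g\le2^j\delta_Q$. Such a cube is marked, since $g$ is one of the $d_i$. By (\ref{taylor}) and Lemmas \ref{cube} and \ref{pack},
\[
\int_{\{g>0\}}g\,|\Lambda^jdp|\,dy\le C+C\sum_{Q\ {\rm marked}}\delta_Q=C+CL\sum_{Q\ {\rm marked}}|Q|\le C' .
\]
This completes the proof of Theorem \ref{sard}. \qed

\section{The higher spectral flow current}

We prove Theorem \ref{main} in a), relate the current to the higher spectral flow of \cite{DZ} in b), and prove Theorem \ref{hat} in c). From now on $Y=B\times\R$. All data are independent of $u$ near $u=0$, near $u=1$, and outside $[0,1]$. A current means a form with distribution coefficients.

\sub{a). Proof of Theorem \ref{main}}

For each integer $R$, cover $B\times[0,1]$ by the interiors of finitely many cubes as in Section 1c). Let $\mathcal E$ consist of the following levels:

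-- those $|\lambda|\le R$ for which $J(\lambda)=\infty$ on one of these cubes, for some $1\le j\le2k$;

-- those $\lambda$ for which $\Sigma_\lambda$ has positive measure.

The second kind is countable, because each ordered eigenvalue of $M$ has at most countably many level sets of positive measure. By Theorem \ref{sard}, $\mathcal E$ is a null set of dimension at most $2k/r$.

Let $\lambda\notin\mathcal E$, and work in degrees $\le2k$. By Lemma \ref{reduce}, $\ch(P_\lambda,P_\mu)$ and $\eta(D,P_\lambda)$ are locally integrable. The family is a product near $u=0$ and $u=1$, so the two end forms are integrable on $B$.

By (\ref{add}) and Lemma \ref{closed}, the currents $d\ch(P_\lambda,P_\mu)$ on the open sets $Y\setminus\Sigma_\mu$ agree on overlaps and vanish off $\Sigma_\lambda$. So they define a closed current $\cF_\lambda$ supported on $\Sigma_\lambda$. On $Y\setminus\Sigma_\mu$ we have
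\[
\eta(D,P_\lambda)=\eta(D,P_\mu)+\ch(P_\lambda,P_\mu),
\]
and Lemma \ref{eta} gives
\begin{equation}\label{trans}
d\eta(D,P_\lambda)=\alpha+\cF_\lambda\qquad\mbox{on }Y .
\end{equation}

The part of $\cF_\lambda$ containing $du$ is supported in $B\times(0,1)$. Its integral in $u$ is therefore defined, and this is $\SF_\lambda$. Let $\omega=\omega_u+du\wedge\iota$ be a locally integrable form that is pulled back from $B$ near and beyond each end. Then
\begin{equation}\label{stokes}
\int_\R d\omega=\omega_1-\omega_0-d\int_0^1\iota\,du .
\end{equation}
Integrating (\ref{trans}) in $u$ gives (\ref{formula}). \qed

Theorem \ref{sard} also shows that the $L^1$ norms of the forms in (\ref{formula}) are locally integrable functions of $\lambda$.

\sub{b). Relation with spectral sections}

\begin{prop}\label{props}
Let the curve be smooth, and let $\lambda$ be a level at which Theorem \ref{main} holds in all degrees.

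{\rm i)} Suppose that near some point, $\Sigma_\lambda$ is a hypersurface along which an eigenvalue of constant multiplicity crosses $\lambda$ transversally. Then $\cF_\lambda=\delta_{\Sigma_\lambda}\wedge\omega$ there, where $\omega$ is a closed form representing $\ch\ker(D-\lambda)$. The hypersurface is cooriented by the direction in which the eigenvalue increases.

{\rm ii)} For almost every $b$, $\SF_\lambda^{[0]}(b)$ is the spectral flow of $D_{b,u}$ through $\lambda$.

{\rm iii)} In the situation of \cite{DZ}, with spectral sections $Q_0,Q_1$, the current
\[
\SF_\lambda+\ch(Q_1,P_\lambda(D_1))-\ch(Q_0,P_\lambda(D_0))
\]
is closed and represents $\ch({\rm sf}\{(D_0,Q_0),(D_1,Q_1)\})$. Consequently this class is represented by
\begin{equation}\label{recover}
\eta(D_1,Q_1)-\eta(D_0,Q_0)-\int_0^1a(u)\,du .
\end{equation}
\end{prop}

\Pf i) Take $\mu$ just above the crossing eigenvalue, and let $\Pi$ be its eigenprojection. Then $\ch(P_\lambda,P_\mu)$ is zero on one side of $\Sigma_\lambda$. On the other side it is the smooth closed form $\ch(P_\mu+\Pi,P_\mu)$. The proof of Lemma \ref{closed} identifies its class.

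iii) Choose a total spectral section $\tilde P$, constant near the ends, with end values $\tilde P_0,\tilde P_1$. Then $\cF_\lambda=d\ch(P_\lambda,\tilde P)$ on all of $Y$. By (\ref{stokes}) and (\ref{add}), the current in question equals
\[
\ch(Q_1,\tilde P_1)-\ch(Q_0,\tilde P_0)
\]
modulo an exact current. By Lemma \ref{closed}, this represents the Chern character of $[Q_1-\tilde P_1]-[Q_0-\tilde P_0]$, which is the definition of the higher spectral flow. Now (\ref{recover}) follows from (\ref{formula}) and (\ref{diff}).

ii) For almost every $b$, the level $\lambda$ is not in the spectrum at either end. The exact term in (\ref{formula}) has no component of degree zero. So by (\ref{recover}) over the point $b$, the right side of (\ref{formula}) in degree zero is the spectral flow through $\lambda$. \qed

Thus (\ref{formula}) contains a formula of the type (\ref{dz}), valid for pseudodifferential families and with the explicit local term (\ref{alpha}). For Dirac type families, $\eta(D,Q)-\heta(D,Q)$ is independent of $Q$ modulo exact forms, by (\ref{diff}) and (\ref{29}) below.

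\sub{c). The $\heta$-forms}

We recall what is needed from \cite[Section 2]{DZ}. Let $D$ be a family of Dirac type operators with a superconnection, and let $A$ be a smooth self-adjoint family of finite rank smoothing operators such that $D+A$ is invertible. To these data one attaches a smooth form $\heta(D,A)$, which is natural under pull-back. Its differential is a local form $\hat\alpha$ that does not involve $A$. On $B\times\R$, the coefficient of $du$ in $\hat\alpha$ is $a_0(u)/\sqrt\pi$. If $Q,Q'$ are the positive spectral projections of $D+A$ and $D+A'$, then by \cite[Theorem 2.9]{DZ},
\begin{equation}\label{29}
\heta(D,A)-\heta(D,A')\ \mbox{ represents }\ \ch[Q-Q'] .
\end{equation}

Fix $R$, and choose $b\in C_c^\infty(\R)$ with $0\le b\le1$ and $b=1$ on $[-R-1,R+1]$. For $|\lambda|\le R$ put
\begin{equation}\label{MPop}
A_\lambda=b(D)^2\,(2P_\lambda-1-D).
\end{equation}
Off $\Sigma_\lambda$ this is a smooth family of finite rank. We have $|D+A_\lambda|\ge1$, and the positive spectral projection of $D+A_\lambda$ is $P_\lambda$. So $A_\lambda$ is a Melrose--Piazza operator for $P_\lambda$, and we set $\heta(D,P_\lambda)=\heta(D,A_\lambda)$ on $Y\setminus\Sigma_\lambda$.

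\medskip
\noindent{\em Proof of Theorem \ref{hat}.} The idea is to treat $p_\lambda$ as an independent variable. Choose $U$ as in Section 1c), with ${\rm supp}\,b\subset(\mu_-,\mu)$. Let ${\rm Gr}$ be the manifold of orthogonal projections in $\C^N$. Pull all the data back to $U\times{\rm Gr}$, and put
\[
P(y,p)=P_\mu+\sigma p\sigma^*,\qquad\mathcal A(y,p)=b(D)\,\big(2P(y,p)-1-D\big)\,b(D).
\]
Let $K$ be the set of pairs $(y,p)$ such that $p$ commutes with $M(y)$, is the identity on eigenspaces with eigenvalue $>R$, and is zero on those with eigenvalue $<-R$. This set is compact. On $K$ we have $|D+\mathcal A|\ge1$, and the positive spectral projection is $P(y,p)$. Hence $\heta(D,\mathcal A)$ is a smooth form on a neighbourhood $\mathcal O$ of $K$.

The map $s_\lambda(y)=(y,p_\lambda(y))$ sends $U\setminus\Sigma_\lambda$ into $K$, and
\[
\heta(D,P_\lambda)=s_\lambda^*\heta(D,\mathcal A).
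\]
The pull-back by $s_\lambda$ of any smooth form on $\mathcal O$ is bounded by $C\sum_j|\Lambda^jdp_\lambda|$. By Theorem \ref{sard} with $r=\infty$, all such pull-backs are integrable for $\lambda$ outside a set of dimension zero. We also exclude the countably many $\lambda$ for which $\Sigma_\lambda$ has positive measure. Then
\[
\hat\cF_\lambda=d\heta(D,P_\lambda)-\hat\alpha
\]
is a closed current supported on $\Sigma_\lambda$, and (\ref{stokes}) gives the formula of the theorem.

It remains to compare $\hat\cF_\lambda$ with $\cF_\lambda$. Let $\heta_\mu$ be a smooth $\heta$-form for the spectral section $P_\mu$ over $U$. Shrink $\mathcal O$ so that the positive spectral projection of $D+\mathcal A$ is at distance less than $1$ from $P(y,p)$. By (\ref{29}) and Lemma \ref{closed}, there is a smooth form $\xi$ near $K$ with
\[
\heta(D,\mathcal A)=\heta_\mu+\ch(P(y,p),P_\mu)+d\xi .
\]
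Both $s_\lambda^*\xi$ and $s_\lambda^*d\xi$ are integrable. So $\gamma=s_\lambda^*d\xi-d(s_\lambda^*\xi)$ is a current supported on $\Sigma_\lambda$. Pulling back the last identity and differentiating gives $\hat\cF_\lambda=\cF_\lambda+d\gamma$. \qed

If $\lambda$ lies in a spectral gap at both ends, the right side in Theorem \ref{hat} is the right side of (\ref{dz}) with $Q_i=P_\lambda(D_i)$.

\section{Optimality}

We prove Theorem \ref{sharp} in a) and Theorem \ref{BCfails} in b). Each family constructed here can be used as an end point of a curve, for instance of the constant curve.

Take $Z=\R/2\pi\mathbb Z$, the trivial bundle $\C^N$, the connection $\nabla=d$, and
\[
D_y=-i\partial_\theta+M(y),\qquad\|M(y)\|\le1/4 .
\]
This is the Dirac operator twisted by the connection $d+iM\,d\theta$. Its spectrum is $\mathbb Z+\spec M(y)$. For $\mu=1/2$ and $\mu_-=-1/2$ the projections $P_\mu$ and $P_{\mu_-}$ are constant, and the matrix of Section 1c) is $M$. Hence, for $k\ge1$ and $|\lambda|\le1/4$, the form $\eta(D,P_\lambda)^{[2k]}$ represents $\ch_k$ of the range of $p_\lambda$ off $\Sigma_\lambda$.

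\sub{a). The exceptional levels}

Let $N=2^k$, and let $\gamma_1,\dots,\gamma_{2k+1}$ be anticommuting Hermitian involutions of $\C^N$. Choose a smooth function $\chi$ on $\R^{2k+1}$, supported in $\{|x|<1/2\}$ and equal to $1$ for $|x|\le1/4$. Put
\[
h(x)=\chi(x)\sum_ix_i\gamma_i .
\]
For $|x|\le1/4$ the eigenvalues of $h(x)$ are $\pm|x|$. On a sphere around the origin in this ball, the positive eigenbundle is the Bott bundle, for which $\int\ch_k=\pm1$.

Suppose that on a cube of side $\ell$ and centre $y_0$,
\begin{equation}\label{block}
M(y)=v+32\,\delta\,h\big((y-y_0)/\ell\big),\qquad|\lambda-v|\le2\delta ,
\end{equation}
with $v$ a constant. The spheres around $y_0$ of radius between $\ell/8$ and $\ell/4$ avoid $\Sigma_\lambda$, and $\eta(D,P_\lambda)^{[2k]}$ has integral $\pm1$ over each of them. Adding an exact form does not change these integrals. So any form obtained in this way has $L^1$ norm at least $c\ell$ on the cube, with $c>0$ depending only on $k$.

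Write $y=(y',t)\in T^{2k}\times\R/\mathbb Z$. Fix an integer $n\ge2$, and put $m=n^{2k}-1$. Start with a cube of generation $0$ in $T^{2k}$, of side $\ell_0$ with $1/\ell_0\in\mathbb N$. Divide each cube $Q$ of generation $j$ into $n^{2k}$ equal cells. In each cell take the concentric cube of one third the side, which is $\ell_{j+1}=\ell_j/3n$. Reserve one of these as the {\em room} of $Q$. The other $m$ are the cubes of generation $j+1$ in $Q$, and we number them $i=0,\dots,m-1$.

Let $\delta_j>0$ satisfy $\delta_{j+1}\le\delta_j/2$. For the $i$-th subcube of $Q$, take a rescaled copy of a fixed bump function that equals $i\delta_j/m$ on the subcube and is supported in its cell. Let $v(y')$ be the sum of all these bumps over all generations. It takes a constant value $v_Q$ on the room of $Q$.

Tile the product of that room with $\R/\mathbb Z$ by $1/\ell_{j+1}$ cubes of side $\ell_{j+1}$. On each of them define $M$ by (\ref{block}), with $v=v_Q$ and $\delta=\delta_j$. Elsewhere put $M=v(y')$. The terms of generation $j$ have $C^r$ norm at most $C\delta_j\ell_j^{-r}$. So $M$ is $C^r$, with norm as small as we wish, whenever $\sum_j\delta_j\ell_j^{-r}$ is small enough.

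Every point of
\[
\mathcal C=\Big\{\sum_{j\ge0}i_j\delta_j/m:\ i_j\in\{0,\dots,m-1\}\Big\}
\]
is a bad level. Indeed, the digits of $\lambda\in\mathcal C$ select a cube $Q_j$ in each generation, with $|\lambda-v_{Q_j}|\le2\delta_j$. The $1/\ell_{j+1}$ cubes over the room of $Q_j$ contribute at least $c$ to the $L^1$ norm, and these rooms are disjoint.

For finite $r$, take $r'>r$ and $\delta_j=\epsilon\vartheta^j$, where $\vartheta=(3n)^{-r'}$ and $\epsilon$ is small. The set $\mathcal C$ is then self-similar. If $m\vartheta\ge1$, it is an interval. If $m\vartheta<1$, it is a Cantor set of dimension
\[
\frac{\log(n^{2k}-1)}{r'\log3n}.
\]

For $r<2k$, choose $r<r'<2k$ and $n$ large. Then $m\vartheta\ge1$, which proves i).

For $2k\le r<\infty$, the dimension tends to $2k/r$ as $r'\downarrow r$ and $n\to\infty$. Place a sequence of such examples over disjoint initial cubes, with summable $C^r$ norms. The bad levels then have dimension at least $2k/r$, and Theorem \ref{sard} with Lemma \ref{reduce} gives equality. This proves ii).

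For $r=\infty$, take $n=2$ and $\delta_j=\epsilon e^{-j^2}$. Then $M$ is smooth and $\mathcal C$ is uncountable. This proves iii) and completes the proof of Theorem \ref{sharp}. \qed

\sub{b). The Bismut--Cheeger form}

We use the following theorem of Wittmann \cite{Wi}, which is local on the base. Suppose that, near each point of an open set, the family of Dirac operators is either invertible or has one simple eigenvalue crossing zero transversally along a hypersurface $\Sigma$. Then the Bismut--Cheeger form $\tilde\eta$ is locally integrable on that set, and
\begin{equation}\label{wit}
d\tilde\eta=\int_Z\hat A\ch\ +\ \delta_\Sigma\wedge\ch(\ker,\nabla^{\ker}).
\end{equation}
Here $\nabla^{\ker}$ is the projected connection, and $\Sigma$ is cooriented by the eigenvalue, with a fixed sign convention.

Let $L_1,L_2,L_3$ be the tautological line bundles on the flag manifold ${\rm Fl}$ of $\C^3$, with their projected connections. Put
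\[
\varpi=\ch_2(L_1)+\ch_2(L_2)+\ch_2(L_3).
\]
This form is exact but not zero. To see the latter, let $\theta_{ab}$ be the entries of the Maurer--Cartan form of $U(3)$, and put $\omega_{ab}=\theta_{ab}\wedge\theta_{ba}$. Up to sign, the curvature of $L_a$ is $\sum_{b\ne a}\omega_{ab}$. So $\varpi$ is a nonzero multiple of
\[
\omega_{12}\omega_{13}+\omega_{21}\omega_{23}+\omega_{31}\omega_{32},
\]
and these three products are linearly independent.

\begin{lem}\label{osc}
Let $\varphi\ge0$ be a nonzero test function on a ball in $\R^4$. Then $\int\varphi\,G^*\varpi$ is unbounded as $G$ ranges over the smooth maps from the ball to ${\rm Fl}$.
\end{lem}

\Pf Choose a small embedded $4$-ball in ${\rm Fl}$, with coordinates in which $\varpi$ restricts to the standard volume form. Let $w:T^3\to S^3$ have degree one, and let $\rho$ be a small positive function with $\rho'>0$. In these coordinates put
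\[
G(y)=\rho(y_1)\,w(Ly_2,Ly_3,Ly_4).
\]
Then $G^*\varpi=L^3\rho^3\rho'\,f(Ly_2,Ly_3,Ly_4)\,dy$, where $f$ is periodic with nonzero mean. The integral grows like $L^3$. \qed

\noindent{\em Proof of Theorem \ref{BCfails}.} Choose disjoint balls $O_j\subset T^4$ and nonzero functions $\varphi_j\ge0$ in $C_c^\infty(O_j)$. By Lemma \ref{osc} there are maps $G_j:O_j\to{\rm Fl}$ with
\begin{equation}\label{large}
\Big|\int\varphi_j\,G_j^*\varpi\Big|\ge j\,\|\varphi_j\|_{C^1}.
\end{equation}
Let $H_j(y')$ be the Hermitian matrix with eigenvalues $-1,0,1$ on the three lines of $G_j(y')$. Let $\chi_j\in C_c^\infty(O_j)$ equal $1$ near ${\rm supp}\,\varphi_j$. For $\epsilon_j>0$ decreasing fast enough,
\[
M'=\sum_j\epsilon_j\chi_jH_j
\]
is smooth and has norm at most $1/50$. On $T^4\times\R/\mathbb Z$ put
\[
M(y',t)=v(t)+M'(y'),
\]
where $v$ is smooth, $|v|\le1/8$, and $v(t)=t$ for $|t|\le1/10$.

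Let $|\lambda|\le1/50$. Consider the region where $y'$ is near ${\rm supp}\,\varphi_j$ and $|t|<1/10$. There the crossing locus consists of the three hypersurfaces $t=\lambda$ and $t=\lambda\pm\epsilon_j$. All three crossings are simple and transversal, and they have the same coorientation. The kernel bundles are the $G_j^*L_a$.

Choose $\kappa\in C_c^\infty(-1/10,1/10)$ with $\kappa=1$ for $|t|\le1/20$. Apply the degree five part of (\ref{wit}), for $D-\lambda$, to the test function $\varphi_j(y')\kappa(t)$. If $\tilde\eta^{[4]}$ were integrable on $T^5$, we would obtain
\[
\Big|\int\varphi_j\,G_j^*\varpi\Big|\le C\big(1+\|\tilde\eta^{[4]}\|_{L^1}\big)\|\varphi_j\|_{C^1},
\]
with $C$ independent of $j$. This contradicts (\ref{large}). \qed

\end{document}
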